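\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{$S$ wave $K\pi$ scattering and the $\kappa$ pole without the Mandelstam representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $S$ wave $K\pi$ amplitude is continued to the position of the $\kappa$ ($K_0^*(700)$) using only the general principles of local quantum field theory. The Roy-Steiner determinations of this pole have so far assumed the Mandelstam representation, because the rigorous fixed-$t$ dispersion relations do not reach it. A dispersion relation at fixed $u$ is proved by continuation in the external masses. From it, the relations on the hyperbolas $su=b$ are derived for all complex $b$ with $|b-(m_K^2-m_\pi^2)^2|<500\,m_\pi^4$. The partial waves are then analytic, and given by convergent Roy-Steiner representations, in an explicit region which contains both dispersive determinations of the $\kappa$ with three times their errors. The equations solved on the real axis are covered as well. The continuation to the $\kappa$ is thereby put on the same axiomatic footing as the continuation to the $\sigma$.
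\end{abstract}

\maketitle

\section{Introduction}

The $\kappa$ is a pole of the $I=1/2$ $S$ wave $K\pi$ amplitude which lies far from the real axis. Any evidence for it rests on a long analytic continuation, and the evidence is only as strong as the analyticity used in that continuation.

A pole was found in unitarized chiral amplitudes \cite{oo99,jop00} and in a dispersive representation with an approximate left-hand cut \cite{zheng}. F.-K.~Guo {\it et al.} \cite{guo} described the phase shifts below 1.2 GeV with one parameter, and their three-channel amplitude has a pole at $742-i273$ MeV. In such a calculation the continuation is supplied by the model.

The models were later replaced by Roy-Steiner (RS) equations \cite{roy,hs73,jn78,bdm}. S.~Descotes-Genon and B.~Moussallam \cite{dm} showed that the fixed-$t$ equations do not reach the $\kappa$. They used dispersion relations on the hyperbolas $su=b$ instead, and obtained $M=658\pm13$ MeV and $\Gamma=557\pm24$ MeV. J.~R.~Pel\'aez and A.~Rodas \cite{pr} used shifted hyperbolas and a constrained fit to the data, and obtained $\sqrt s=(648\pm7)-i(280\pm16)$ MeV. The method has also been applied to lattice data \cite{cao}. In all these works the hyperbolic relations and their domains are taken from the Mandelstam representation \cite{man58}, which has never been proved \cite{mar99}.

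The situation is better for the $\sigma$. I.~Caprini, G.~Colangelo and H.~Leutwyler \cite{ccl} showed that its pole lies in the domain where the Roy equations follow from axiomatic field theory. For equal masses, dispersion relations on curves have also been derived from the axioms \cite{ak72,mrw}, and analyticity in two variables was established long ago in certain domains \cite{man60,leh66,mar66}. In the $\pi\pi$ case crossing turns a fixed-$t$ relation into a fixed-$u$ one. For $K\pi$ it does not, since a line of fixed $u$ connects $\pi K\to\pi K$ with $\pi\pi\to K\bar K$ and passes through the pseudo-physical region of the latter. We know of no axiomatic derivation of the $K\pi$ hyperbolic relations.

In this paper, we give such a derivation. The result is that the $K\pi$ partial waves are analytic, apart from the right-hand cut, and obey convergent RS representations in the region
\be\label{eq:region}
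\big|s-(m_K+m_\pi)^2\big|\,\big|s-(m_K-m_\pi)^2\big|<500\,m_\pi^4+4m_\pi^2|s|,
\qquad \re s>m_K^2-m_\pi^2 .
\ee
This region contains the $\kappa$. We do not change the numerical value of the pole. We remove the unproved analyticity hypothesis on which its determination has rested.

The paper is organized as follows. The definitions and the known theorems to be used are collected in Sec.~\ref{sec:def}. The absorptive parts are studied off and on the mass shell in Sec.~\ref{sec:abs}. The dispersion relations at fixed $u$ and at fixed $su$ are proved in Sec.~\ref{sec:dr}. The region (\ref{eq:region}) is obtained and compared with the pole positions in Sec.~\ref{sec:res}. An application to the equations on the real axis is given in Sec.~\ref{sec:app}, and a summary in Sec.~\ref{sec:con}.

\section{\label{sec:def}The $K\pi$ amplitudes in local field theory}

\subsection{Definitions}

We set $m_\pi=1$. All numerical inequalities below hold for $3.54\le m_K\le3.56$. Let
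\be
\Sigma=m_K^2+1,\quad \Delta=m_K^2-1,\quad s_\pm=(m_K\pm1)^2,\quad
\lambda(s)=(s-s_+)(s-s_-),
\ee
so that $s+t+u=2\Sigma$ on shell. The isospin amplitudes are $F^{1/2}=F^++2F^-$ and $F^{3/2}=F^+-F^-$, where $F^\pm$ is even or odd under $s\leftrightarrow u$. The symmetric combinations
\be
G^+=F^+,\qquad G^-=\frac{F^-}{s-u}
\ee
are functions of $t$ and $b=su$. The absorptive parts in the $\pi K\to\pi K$ and $\pi\pi\to K\bar K$ channels are denoted by $A_s$ and $A_t$. The partial waves are
\be\label{eq:proj}
f_l^I(s)=\frac1{16\pi}\int_0^1dy\,P_l(2y-1)F^I,\qquad
t=-(1-y)\frac{\lambda(s)}{s},\qquad b=\Delta^2-y\lambda(s),
\ee
and $S_l^I=1+2i\sqrt\lambda\,f_l^I/s$. Isospin labels are dropped when they play no role.

\subsection{\label{sec:known}Assumptions and known results}

We assume a local, tempered, unitary quantum field theory in the LSZ framework \cite{lsz,hepp}, with exact isospin, strangeness, $P$, $C$ and $T$. The pion and the kaon are stable and there is no $\pi\pi$ or $K\pi$ bound state. Parity forbids vertices with three pseudoscalars. Hence there are no pole terms, and the spectral condition says that the source currents $j_\pi$ and $j_K$ create from the vacuum only states with masses of at least $M_\pi=3$ and $M_K=m_K+2$. We write
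\be
\delta_\pi=M_\pi^2-1=8,\qquad \delta_K=M_K^2-m_K^2=4(m_K+1)\ge18.16 .
\ee
As usual, amplitudes are distributions in the real variables, and smearing is understood. Besides the reduction formulae, three known results will be used.

(a) {\it The Jost-Lehmann-Dyson (JLD) representation} \cite{jld,leh58,hepp}. Let $P$ be the total momentum of the intermediate states in an absorptive part, and $W=\sqrt{P^2}$. The absorptive part is a sum of products of two vertices, and the two legs of the $i$-th vertex carry momenta $p_i$ and $P-p_i$. Then
\be\label{eq:jld}
A=\int\frac{d^4a_1\,d\mu_1^2\,d^4a_2\,d\mu_2^2\;\rho(a_1,\mu_1,a_2,\mu_2;W)}{D_1D_2},
\qquad D_i=\mu_i^2-(p_i-a_i)^2 .
\ee
The weight $\rho$ is tempered and is rotation invariant in the rest frame of $P$. On its support, $a$ and $P-a$ lie in the closed forward cone and
\be\label{eq:supp}
\mu\ge\max\big\{0,\;M-\sqrt{a^2},\;M'-\sqrt{(P-a)^2}\big\}
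\ee
for each vertex, where $M$ and $M'$ are the thresholds ($M_\pi$ or $M_K$) of its two legs. Subtractions and contact terms bring in polynomials in $p_i$, which do not affect any domain below.

(b) {\it Fixed-$t$ dispersion relations} \cite{leh58,mar66,som67,jm64}. For elastic $\pi\pi$ and $\pi K$ scattering, twice subtracted relations hold for $t$ in a complex domain containing the disc $|t|<4$. In this domain the partial wave series of $A_s(s',t)$ converges at every $s'$, and $\int ds'|A_s(s',t)|/s'^3<\infty$. For $\pi K$ we call the domain ${\cal T}$. It also contains the interval $-26\le t\le0$.\footnote{The radius 4 follows from Sommer's criterion \cite{som67}, because the small Lehmann ellipse, $\cos^2\theta_0=1+\delta_\pi\delta_K/[q^2(s-s_-)]$ with $q^2=\lambda/4s$, reaches $t=4$ at $s=(m_K+1)(m_K+3)$. The interval lies in all the large Lehmann ellipses, because $s-2\Sigma+(\Delta^2+4\delta_\pi\delta_K)/s>26$.} The relations can be written as
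\be\label{eq:ft}
G^\pm=c^\pm(t)+\frac1\pi\int_{s_+}^\infty ds'\,{\cal K}^\pm A_s^\pm(s',t),\qquad
{\cal K}^\pm=\frac{n^\pm}{s'^2(s'-s)(s'-u)},
\ee
where $c^\pm$ is analytic in ${\cal T}$ and
\be
n^+=s'\big[(s+u)^2-2b\big]-b(s+u),\qquad n^-=s'(s+u)-b .
\ee

(c) {\it The crossing theorem} of Bros, Epstein and Glaser \cite{beg}. At fixed $u<0$ there is a function analytic for $\im s>0$, $|s|>R(u)$, whose boundary values are the $\pi K\to\pi K$ amplitude on the right and the $\pi\pi\to K\bar K$ amplitude (at $t-i0$) on the left. The theorem says nothing about $|s|<R(u)$.

\section{\label{sec:abs}Analyticity of the absorptive parts}

\subsection{A simple derivation of the Lehmann ellipse}

We need Lehmann's ellipse \cite{leh58} off shell and below the $K\bar K$ threshold. A slightly weakened form is enough, and it can be derived in a few lines.

Take one denominator in Eq.~(\ref{eq:jld}), in the rest frame of $P$. Let $E=p^0$ and $p^2$ be real, and let $d=M^2-p^2$ and $d'=M'^2-(P-p)^2$ be positive. The squared three-momentum $q^2=E^2-p^2$ may have either sign. Define
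\be
L^2=\frac{dd'}{W^2},\qquad X^2=q^2+L^2,
\ee
and suppose that $X^2>0$. We claim that
\be\label{eq:C}
D=C-2\bm p\cdot\bm a,\qquad C=\mu^2+\bm a^2+q^2-(E-a^0)^2\ \ge\ 2X|\bm a| .
\ee

To see this, let $h(e)=\mu^2+(X-|\bm a|)^2-(e-a^0)^2$. This is the value of $D$ at a real momentum with energy $e$ and three-momentum of length $X$ along $\bm a$. If $D\le0$ at a real momentum $k$, then by Eq.~(\ref{eq:supp}) either $k$ is a forward vector of mass at least $M$, or $P-k$ is one of mass at least $M'$. So $h\ge0$ for $W-\epsilon'\le e\le\epsilon$, where $\epsilon=\sqrt{X^2+M^2}$ and $\epsilon'=\sqrt{X^2+M'^2}$.

Put $E'=W-E$, $\alpha=\epsilon-E$ and $\beta=\epsilon'-E'$. The last two are positive, and
\be
\alpha(\alpha+2E)=d+L^2,\qquad \beta(\beta+2E')=d'+L^2 .
\ee
Since $h$ is a quadratic with leading coefficient $-1$, we have $h(E)\ge\alpha\beta$. If $\alpha\beta<L^2$, then $d<\alpha(\alpha-\beta+2E)$ and $d'<\beta(\beta-\alpha+2E')$. The two brackets are positive and add up to $2W$, so $dd'<\alpha\beta W^2<dd'$, which is impossible. Thus $C-2X|\bm a|=h(E)-L^2\ge0$, as claimed.

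Two remarks will be needed. First, raising both $p^2$ and $(P-p)^2$ by a small amount lowers $C$ by that amount, so Eq.~(\ref{eq:C}) also bounds $C$ away from zero. Second, $C$ is linear in $E$ and $p^2$. For complex $p$ we may therefore apply Eq.~(\ref{eq:C}) to their real parts, and $\re D>0$ as long as $|\re\bm p|<X$. This condition is
\be\label{eq:complexp}
|\im\bm p|^2-(\im E)^2<L^2 .
\ee

Now average Eq.~(\ref{eq:jld}) over a common rotation of $\bm a_1$ and $\bm a_2$. With $w=\bm p_1\cdot\bm p_2$, Heine's expansion gives
\be\label{eq:heine}
\Big\langle\frac1{D_1D_2}\Big\rangle=\sum_l(2l+1)\,r_l^{(1)}r_l^{(2)}P_l(\hat{\bm a}_1\cdot\hat{\bm a}_2)\,(q_1q_2)^lP_l\Big(\frac{w}{q_1q_2}\Big),
\ee
\be
r_l=\int_0^\infty\frac{(2|\bm a|)^l\,d\phi}{\big(C+\sqrt{C^2-4\bm a^2q^2}\,\cosh\phi\big)^{l+1}}\ \le\ \frac{r_0}{(X+L)^l}.
\ee
The polynomial $(q_1q_2)^lP_l(w/q_1q_2)$ is bounded by the $l$-th power of $\max|w\pm\sqrt{w^2-q_1^2q_2^2}|$. The series therefore converges when this maximum is less than $(X_1+L_1)(X_2+L_2)$. This is the interior of an ellipse in $w$ centered at the origin, with semi-axes
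\be\label{eq:YZ}
Y=X_1X_2+L_1L_2\ \ \text{(real)},\qquad Z=X_1L_2+X_2L_1\ \ \text{(imaginary)},
\ee
and $Y^2-Z^2=q_1^2q_2^2$. For $w$ strictly inside, the estimates survive small complex changes of the masses and of $a_i$, $\mu_i^2$, uniformly for bounded $W$. Thus $A$ is a single-valued analytic function of the masses and of $w$ there, with a convergent partial wave series.

\subsection{\label{sec:off}Off-shell case}

Let $p_1$ be the momentum of an on-shell incoming pion and $p_2$ that of an on-shell outgoing kaon, so that $u=(p_1-p_2)^2$. The other two particles are replaced by currents, with squared masses $1-x$ for the pion and $m_K^2-x$ for the kaon. In both channels
\be
w=E_1E_2-\tfrac12(\Sigma-u).
\ee
We show that $|w|<Y$ for all $x\ge0$, all $W$ above threshold, and all $u$ in the interval
\be
J=[-20,\,-\Delta].
\ee

In the $s$ channel, $W\ge m_K+1$ and
\be
E_{1,2}=\frac{W^2\mp\Delta+x}{2W},\qquad
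L_1^2=\frac{\delta_\pi(\delta_K+x)}{W^2},\qquad L_2^2=\frac{\delta_K(\delta_\pi+x)}{W^2}.
\ee
The momenta are real, with $q_i\ge x/2W$ and $q_2^2-q_1^2=\Delta x/W^2$. Hence $0\le q_2-q_1\le\Delta/W=E_2-E_1$. The value of $u$ at $w=q_1q_2$ is $(E_2-E_1)^2-(q_2-q_1)^2\ge0$, so $u<0$ implies $w<q_1q_2<Y$. On the other side, $E_1E_2+Y$ increases with $x$, and its value at $x=0$ gives
\be
E_1E_2+Y\ge\frac{W^2-\Sigma}{2}+\frac{2\delta_\pi\delta_K}{W^2}\ge2\sqrt{\delta_\pi\delta_K}-\frac\Sigma2>17.2 .
\ee
Since $(\Sigma-u)/2<16.9$ on $J$, we have $w>-Y$.

In the $t$ channel, $W\ge2$ and $E_1=E_2=E=(W^2+x)/2W$. With $i=\pi,K$ labelling the two vertices,
\be\label{eq:Xt}
L_i^2=\frac{\delta_i(\delta_i+x)}{W^2},\qquad
X_i^2=\frac{W^2}4+\frac x2+\frac{(\delta_i+x/2)^2}{W^2}-m_i^2\ \ge\ \delta_i-m_i^2 .
\ee
The right-hand side is 7 for the pion and exceeds 5.4 for the kaon, so both $X_i^2$ are positive. For $u\le-\Delta$ we have $w\le E^2-m_K^2<X_1X_2<Y$. On the other side,
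\be
E^2+Y\ge\frac{W^2}4+\frac{\delta_\pi\delta_K}{W^2}+\sqrt{7\times5.4}>18.1,
\ee
and again $w>-Y$.

The inequality $\delta_K>m_K^2$ means $m_K+2m_\pi>\sqrt2\,m_K$. Its analogue for the nucleon, $m_N+m_\pi>\sqrt2\,m_N$, is false, which is the familiar obstacle to proving $NN$ dispersion relations \cite{bmp,mar99}. The kaon escapes because parity raises its threshold by a second pion mass.

We also need a complex neighborhood of a given interval $0\le x\le x_1$ that works for all $W$ at once. For bounded $W$ it exists by compactness. For large $W$, and $x$ in a bounded complex set, take $\bm p_1=(q_1,0,0)$ and $\bm p_2=(w/q_1,\,q_\perp,0)$. In both channels
\be
q_1=E_1-\frac1W+O(W^{-3}),\quad
\frac w{q_1}=E_2-\frac{m_K^2-u}{W}+O(W^{-3}),\quad
q_\perp=\sqrt{-u}+O(W^{-2}),
\ee
and $\im E_i=O(W^{-1})$. The left-hand side of Eq.~(\ref{eq:complexp}) is then $O(W^{-4})$, while the right-hand side is of order $W^{-2}$. By the first remark above, $\re D_i$ is bounded below by a multiple of $W^{-2}$. Hence, for $u\in J$, both $A_s$ and $A_t$ are analytic in $x$ in a fixed neighborhood of $[0,x_1]$, and are uniformly tempered in $W$.

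\subsection{\label{sec:on}On-shell case}

Now let $x=0$, and use $b=su$ as the angular variable. We show that the disc
\be\label{eq:disc}
{\cal B}=\{\,b:\ |b-\Delta^2|<500\,\}
\ee
lies inside the ellipses of both channels at every energy.

In the $s$ channel, $w=q^2+(b-\Delta^2)/2s$ and $Y=q^2+2\delta_\pi\delta_K/s$. The point $w=q^2$ is a focus, and the boundary point nearest to a focus is a vertex. So the ellipse contains the disc
\be\label{eq:sdisc}
|b-\Delta^2|<4\delta_\pi\delta_K ,
\ee
whose radius exceeds 581.

In the $t$ channel, $s-u=-4w$ and $b-\Delta^2=4(q_1^2q_2^2-w^2)$. By Bose symmetry
\be
B^+=A_t^+,\qquad B^-=\frac{A_t^-}{s-u}
\ee
are even in $w$, and so they are analytic functions of $b$. Squaring maps the ellipse to one with foci $0$ and $q_1^2q_2^2$ and vertices $Y^2$ and $-Z^2$. This contains the disc $|b-\Delta^2|<4\min(Y^2,Z^2)$. As $4\times11.2^2>500$, it remains to show that $Y$ and $Z$ exceed 11.2.

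Both decrease if $\delta_K$ is lowered to 18.16 and $m_K^2$ is raised to 12.68 in Eq.~(\ref{eq:Xt}), and we make these replacements. Minimizing over $t$ gives $X_i^2/t\ge(1-m_i^4/\delta_i^2)/4$, so
\be
Z\ge\frac{\delta_K}2\sqrt{1-\frac1{64}}+4\sqrt{1-\frac{m_K^4}{\delta_K^2}}>11.8 .
\ee
For $Y=X_1X_2+\delta_\pi\delta_K/t$ we expand
\be
16\,t\Big[X_1^2X_2^2-\Big(11.2-\frac{\delta_\pi\delta_K}t\Big)^2\Big]>t^3-54.72\,t^2-230\,t+33800 .
\ee
On $t>0$ the cubic has its minimum at $t\approx38.5$, where it exceeds 900. Thus $Y>11.2$, and the statement is proved.

Note that $0\in{\cal B}$, so the point $u=0$ lies in every ellipse. By convexity and Sec.~\ref{sec:off}, every ellipse contains the whole interval $-20\le u\le0$.

\subsection{\label{sec:high}High energies}

The Lehmann ellipses shrink as $W\to\infty$, and there we use the standard positivity argument \cite{mar66}. Let ${\cal M}(W)$ be the sum of the elastic $\pi\pi$ and $\pi K$ absorptive parts at momentum transfer $t=2$, over all isospins. It is positive and tempered by (b). Since $P_l(\cosh\chi)\ge e^{l\chi}/(2l+1)$, the elastic waves satisfy $\im f_l\le\text{const}\,{\cal M}e^{-2l/W}$ for large $W$.

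Unitarity bounds $|f_l|^2$ by a constant times $\im f_l$. The Schwarz inequality bounds the square of a partial wave of $A_t$ by the product of the $\pi\pi$ and $K\bar K$ absorptive waves, and the latter is at most a constant. So the partial waves of $A_s$, of $A_t$ and of the physical $\pi K$ amplitude are all bounded by
\be\label{eq:pwb}
\text{const}\times\min\big\{1,\ {\cal M}^{1/2}e^{-l/W}\big\}.
\ee
Together with $|P_l(\cos\theta)|\le e^{l|\im\theta|}$ this has two consequences.

First, let ${\cal U}$ be the convex set of complex $u$ within a distance $\eta\le1/25$ of $[-20,0]$. For $u\in{\cal U}$ one has $|\im\theta|\le(2\sqrt\eta+o(1))/W<1/2W$ at large $W$, and the three series converge to tempered functions. If $\eta$ is small enough, the remaining bounded range of $W$ is covered for $A_s$ and $A_t$ by Sec.~\ref{sec:on}. We fix such an $\eta$.

Second, for $b\in{\cal B}$ the angle differs from $0$ or $\pi$ by $O(W^{-2})$. Splitting the sum at a large multiple of $W\ln W$ gives, for any $n$,
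\be\label{eq:froi}
|A_s|,\ |A_t|,\ |F|\ \le\ \text{const}\,\big(W^2\ln^2W+{\cal M}^{1/2}W^{-n}\big).
\ee

\section{\label{sec:dr}Dispersion relations}

\subsection{\label{sec:fu}Fixed $u$}

We follow the method of Bogoliubov {\it et al.} and Lehmann \cite{bmp,leh58}, but with one pion current and one kaon current. Consider
\be
T=i\int d^4\xi\;e^{i(k_1+k_2)\cdot\xi/2}\,\theta(\xi^0)\,
\langle K(p_2)|[\,j_\pi(\xi/2),j_K^\dagger(-\xi/2)\,]|\pi(p_1)\rangle ,
\ee
with contact terms understood and $p_1+k_1=p_2+k_2$. For $u\in J$ choose the frame
\be
p_i=(E_0,0,0,p_{iz}),\qquad k_1=(\omega,k,0,p_{2z}),\qquad k_2=(\omega,k,0,p_{1z}).
\ee
Then $k_1^2=m_K^2-x$ and $k_2^2=1-x$, and
\be
x=E_0^2+k^2-\omega^2,\qquad t=2E_0(E_0-\omega)-x,\qquad s=2\Sigma-2x-u-t .
\ee
By locality, $T$ is analytic and tempered in the tube $\im\omega>|\im k|$, and the advanced function is so in the opposite tube. Both are even in $k$. On real points they differ by $2i(A_s-A_t)$.

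For real $x>E_0^2$ we have $|\im k|<|\im\omega|$ for all nonreal $\omega$. So $T$ obeys a dispersion relation in $\omega$. For some $N$, it differs by a polynomial in $s$ of degree less than $N$ from
\be\label{eq:Phi}
\Phi=\frac{s^N}\pi\int_{s_+}^\infty\frac{ds'A_s(s',u,x)}{s'^N(s'-s)}
+\frac{t^N}\pi\int_4^\infty\frac{dt'A_t(t',u,x)}{t'^N(t'-t)} .
\ee
Equivalently, with derivatives taken at fixed $x$,
\be\label{eq:der}
\partial_s^NT=\partial_s^N\Phi .
\ee
By Sec.~\ref{sec:off}, for $N$ large enough $\Phi$ is analytic in $x$ near $[0,x_1]$, where we take $x_1>E_0^2$.

To return to the mass shell, start at a physical $s$-channel point and raise $x$ from $0$ to $x_1$ at fixed $s$. This traces a real path in the $(\omega,k)$ plane with $k>0$ and $t<0$. At nearby points of the tube, $p_1+k_1$ has both its real and imaginary parts in the forward cone, so $\im s>0$. Both sides of Eq.~(\ref{eq:der}) are therefore analytic in the part of the tube adjacent to the path, which is connected. Near the end of the path they agree on the real hypersurface $\im x=0$. Hence they agree all along the path, and so do their boundary values. At $x=0$, $T$ is the physical amplitude, and we obtain
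\be\label{eq:fu}
F=\Phi\big|_{x=0}+\sum_{j<N}c_j(u)\,s^j
\ee
for all physical $s$, with $\Phi$ taken at $s+i0$.

The same argument applies at a physical $t$-channel point, with $x$ raised at fixed $t$. Now $\im t<0$ in the tube and $\re s<0$. It gives Eq.~(\ref{eq:fu}) for $\pi\pi\to K\bar K$ at $t-i0$, with a polynomial which could be different. The two polynomials are equal, because by (c) the two amplitudes are connected at large $|s|$ through the upper half plane.

By Sec.~\ref{sec:high}, $\Phi|_{x=0}$ is analytic for $u\in{\cal U}$, and so is $F$ at large physical $s$ (we increase $N$ if necessary). Their difference is a polynomial in $s$ for $u\in J$. It is therefore a polynomial for all $u\in{\cal U}$, with analytic coefficients. The right-hand side of Eq.~(\ref{eq:fu}) thus defines a function $F_u$, analytic for
\be
u\in{\cal U},\qquad s\notin[s_+,\infty),\qquad t\notin[4,\infty).
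\ee

Two properties of $F_u$ will be needed.

(i) It agrees with the fixed-$t$ amplitude (\ref{eq:ft}) on the set $|t|<4$, $u\in{\cal U}$, $\im s>0$. This set is convex, and the two functions have the same boundary values at the physical points $-4<t<0$, $u\in J$.

(ii) It satisfies $F_u^\pm(s,u)=\pm F_u^\pm(u,s)$ when $s,u\in{\cal U}$ and $\im t\neq0$. This is not automatic, because the two sides are continued along different paths. However, if $s$ and $u$ are both inside $J$, then $t>4m_K^2$ and $su>\Delta^2$, so the point is physical for $\pi\pi\to K\bar K$. There the relation holds at $t-i0$ by Bose symmetry. It holds also at $t+i0$, since $A_t$ has the same symmetry. It extends from these boundary values to the two convex sets $s,u\in{\cal U}$, $\im t\gtrless0$.

\subsection{\label{sec:fb}Fixed $su$}

Let $t_b(s')=2\Sigma-s'-b/s'$, so that
\be\label{eq:id}
(s'-s)(s'-u)=s'\,[\,t-t_b(s')\,].
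\ee
With $\nu_+=2$ and $\nu_-=1$, define
\be\label{eq:Psi}
\Psi^\pm(t,b)=\frac1\pi\int_{s_+}^\infty ds'\,{\cal K}^\pm A_s^\pm(s',t_b(s'))
+\frac{t^{\nu_\pm}}\pi\int_4^\infty\frac{dt'\,B^\pm(t',b)}{t'^{\nu_\pm}(t'-t)} .
\ee
By Sec.~\ref{sec:on} and Eq.~(\ref{eq:froi}), the integrals converge and are analytic for all $b\in{\cal B}$, away from the cuts in $s$, $u$ and $t$. We have to show that $\Psi^\pm$ differs from $G^\pm$ only by subtraction terms.

First take $b$ real with $0<b<\eta^2/4$, and put $u=b/s$. For $|s|>\sqrt b/2$ we have $|u|<\eta$, so this part of the hyperbola lies in the domain of $F_u$. Consider
\be
R^+(s)=F_u^+-\Psi^+,\qquad R^-(s)=F_u^--(s-u)\Psi^- .
\ee
Both terms contain Cauchy integrals with denominators $s'-s$ and $t'-t$. At $s'=s$ the numerators coincide, because $b/s'=u$ there. At $t'=t$ they coincide too, because $F_u$ contains $A_t$ at the value $u(2\Sigma-t'-u)=b+u(t-t')$ of the product $su$. The numerators are analytic in the angular variable, so the denominators divide out of the difference. Hence $R^\pm$ has no cuts in $|s|>\sqrt b/2$.

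In the annulus $\sqrt b/2<|s|<2\sqrt b$, both $s$ and $u$ are in ${\cal U}$. Property (ii) then gives $R^\pm(s)=\pm R^\pm(b/s)$. So $R^+$ and $R^-/(s-u)$ are entire functions of $t=2\Sigma-s-b/s$. All the integrals are tempered, so these functions are polynomials.

To find their degrees, let $s\to+\infty$, averaging with a smooth weight over intervals whose length is proportional to $s$. These points are physical, because $b<\Delta^2$, and Eq.~(\ref{eq:froi}) gives $F^\pm=O(s\ln^2s)$. By dominated convergence, $\Psi^+$ and $(s-u)\Psi^-$ are $o(s^2)$. Thus
\be\label{eq:hdr}
G^\pm(t,b)=H^\pm(t,b)+\Psi^\pm(t,b),
\ee
where $H^+$ is linear in $t$ and $H^-$ is independent of $t$.

Next, by property (i), Eqs.~(\ref{eq:hdr}) and (\ref{eq:ft}) agree near $t=0$. Using Eq.~(\ref{eq:id}), their difference is
\be\label{eq:diff}
H^\pm(t,b)-Q^\pm(t,b)+\frac{t^{\nu_\pm}}\pi\int_4^\infty\frac{dt'\,B^\pm(t',b)}{t'^{\nu_\pm}(t'-t)},
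\ee
where
\be
Q^\pm(t,b)=c^\pm(t)+\frac1\pi\int_{s_+}^\infty\frac{ds'\,n^\pm}{s'^3}\,
\frac{A_s^\pm(s',t)-A_s^\pm(s',t_b(s'))}{t-t_b(s')} .
\ee
The last term of Eq.~(\ref{eq:diff}) is $O(t^{\nu_\pm})$. Therefore
\be\label{eq:H}
H^+=Q^+(0,b)+t\,\partial_tQ^+(0,b),\qquad H^-=Q^-(0,b).
\ee

Finally, the divided difference in $Q^\pm$ is regular at $t=t_b(s')$. By (b) and Eq.~(\ref{eq:froi}), $Q^\pm$ is then analytic in ${\cal T}\times{\cal B}$. So Eq.~(\ref{eq:H}) defines $H^\pm$ for every $b\in{\cal B}$, and the expression (\ref{eq:diff}) is analytic in ${\cal T}\times{\cal B}$. It vanishes for small $t$ and small positive $b$, and hence identically.

We have proved the following. {\it For every complex $b$ with $|b-\Delta^2|<500\,m_\pi^4$, the $K\pi$ amplitudes obey the hyperbolic dispersion relations (\ref{eq:hdr}), with $\Psi^\pm$ and $H^\pm$ given by Eqs.~(\ref{eq:Psi}) and (\ref{eq:H}). They coincide with the fixed-$t$ relations for $t\in{\cal T}$. The absorptive parts in them are given at every energy by convergent partial wave series.}

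There are three subtraction constants, $c^+(0)$, $c^{+\prime}(0)$ and $c^-(0)$. They are equivalent to the constants $a_0^+$, $b^+$ and $a_0^-$ of Ref.~\cite{bdm}.

\section{\label{sec:res}Results and discussion}

\subsection{The $S$ wave in the complex plane}

In the projection (\ref{eq:proj}), $|b-\Delta^2|=y|\lambda|$ and $|t|=(1-y)|\lambda/s|$. The hyperbolic relation alone therefore covers the whole angular range in the Cassini oval
\be\label{eq:oval}
|\lambda(s)|<500 .
\ee
We can do better by using the fixed-$t$ relation near the forward direction. Put $y_0=500/(500+4|s|)$. If $|\lambda(s)|<500+4|s|$, then $b\in{\cal B}$ for $y\le y_0$ and $|t|<4$ for $y\ge y_0$. The two relations agree where both apply, so they define one analytic integrand.

No cut is met for nonreal $s$ with $|s|>\Delta$. Indeed,
\be
\im u=-\Big[y+(1-y)\frac{\Delta^2}{|s|^2}\Big]\im s,\qquad
\im t=-(1-y)\Big(1-\frac{\Delta^2}{|s|^2}\Big)\im s ,
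\ee
and $t=0$ at $y=1$. For real $\Delta<s<s_+$ one has $t<4$ and $u<s_+$. Moreover, at fixed $\re s>\Delta$ the ratio $|\lambda|/(500+4|s|)$ increases with $|\im s|$, because $|s-s_-|<|s|$. Each point of the region (\ref{eq:region}) is thus joined to the real axis by a vertical segment inside the region. On the right-hand cut the whole angular range lies in ${\cal T}$, and the boundary value is the physical partial wave.

Hence all $f_l^I(s)$ are analytic in the region (\ref{eq:region}), cut along $s\ge s_+$. They are given there by the projection of Eqs.~(\ref{eq:hdr}) and (\ref{eq:ft}). In particular,
\be\label{eq:f0}
f_0^{1/2}(s)=\frac1{16\pi}\int_0^1dy\,\big[G^++2(s-u)G^-\big].
\ee
Elastic unitarity gives $S^{\rm II}=1/S$. The second-sheet poles in this region are therefore exactly the zeros of the $S$ matrix element computed from Eq.~(\ref{eq:f0}).

\subsection{Comparison with the domain from the Mandelstam representation}

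At $\re s=s_+$ the oval (\ref{eq:oval}) reaches $\im s\approx0.39$ GeV$^2$, and the region (\ref{eq:region}) reaches about $0.45$ GeV$^2$. The height quoted in Ref.~\cite{dm} for the hyperbolic representation, with the Mandelstam representation assumed, is $0.39$ GeV$^2$. So nothing that was used there is lost.

As a check, our ellipses must fit inside those allowed by the double spectral boundaries. In the $s'$ integral, Eq.~(\ref{eq:sdisc}) corresponds to a right extremity with $s't=4\delta_\pi\delta_K<584$. The boundary $t=T_{st}(s')$ given in Eq.~(5) of Ref.~\cite{dm} has $\min s'T_{st}(s')\approx630$, which is larger, as it should be. This estimate also indicates that the height quoted there is conservative. Our own limit of 500 comes from the $t'$ integral near $\sqrt{t'}=0.86$ GeV.

\subsection{Position of the $\kappa$ pole}

The published pole positions are tested in Table~\ref{tab:pole}. Write $\sqrt s=M-i\gamma$. Then
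\be
\frac{\partial\ln|s-s_\pm|}{\partial M}=\frac{2M(|s|-s_\pm)}{|s-s_\pm|^2},\qquad
\frac{\partial\ln|s-s_\pm|}{\partial\gamma}=\frac{2\gamma(|s|+s_\pm)}{|s-s_\pm|^2}.
\ee
Within three errors of either dispersive value, $|s|>22$, $|\im s|>14$ and $\re s>14>\Delta$. It follows that both $|\lambda|$ and $|\lambda|-4|s|$ increase with $M$ and $\gamma$. It is thus enough to test the outer corner of each error box.

\begin{table}[htb]
\caption{\label{tab:pole}Published pole positions and the outer corners of their error boxes, for $m_\pi=139.57$ MeV and $m_K=496$ MeV. The last two columns are in units of $m_\pi^4$.}
\begin{center}
\begin{tabular}{llccc}
\hline\hline
Analysis & Point & $\sqrt s$ (MeV) & $|\lambda(s)|$ & $500+4|s|$\\
\hline
Ref.~\cite{dm} & central & $658-i278.5$ & 421 & 605\\
 & one error & $671-i290.5$ & 472 & 610\\
 & three errors & $697-i314.5$ & 589 & 620\\
\hline
Ref.~\cite{pr} & central & $648-i280$ & 409 & 602\\
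 & one error & $655-i296$ & 459 & 606\\
 & three errors & $669-i328$ & 570 & 614\\
\hline
Ref.~\cite{guo} & three channels & $742-i273$ & 580 & 628\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The zero found in Ref.~\cite{dm} lies, with its errors, inside the oval (\ref{eq:oval}). The dispersion relation used to find it, Eq.~(10) of that paper, is our Eq.~(\ref{eq:hdr}) with the subtraction terms arranged differently. That continuation is therefore valid in any local field theory with the spectrum of Sec.~\ref{sec:known}.

With three times their errors, both dispersive determinations remain inside the region (\ref{eq:region}). For Ref.~\cite{pr} this shows that the amplitude is analytic at the quoted position and can be computed there from Eq.~(\ref{eq:f0}). We have not proved that the shifted hyperbolas used in that work give convergent series at this point. The three-channel pole of Ref.~\cite{guo} is also inside the region, so that model can be tested against Eq.~(\ref{eq:f0}) at its own pole.

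\section{\label{sec:app}Application to the Roy-Steiner equations on the real axis}

The low energy input of Ref.~\cite{dm} is the solution of the six RS equations of Ref.~\cite{bdm}. These were also derived from the Mandelstam representation, and are used for $s\le48$ and $t\le70$. Both ranges are covered by the present results.

The four $s$-channel equations are projections of the fixed-$t$ relations, with $c^\pm(t)$ eliminated by the hyperbolic relation at $b=\Delta^2$. This value is the center of ${\cal B}$, and the vanishing of Eq.~(\ref{eq:diff}) determines $c^\pm(t)$ throughout ${\cal T}$. The projection needs $\lambda(s)/s\le26$, which holds for $s_+\le s\le50$.

The two $t$-channel equations are projections of the hyperbolic relations over
\be
b-\Delta^2=\tfrac14(t-4)(t-4m_K^2)(1-z_t^2),\qquad0\le z_t\le1,
\ee
where $z_t$ is the cosine of the $t$-channel angle. These values of $b$ lie in ${\cal B}$ for $4\le t\le77$.

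Above the $K\bar K$ threshold, the function so projected is the physical amplitude. To see this, fix $t$ and move $u$ from $0$ to $-20$. The product $su$ stays between $0$ and $\Delta^2+(t-4)(t-4m_K^2)/4$, and hence in ${\cal B}$. The equality of Eq.~(\ref{eq:hdr}) with $F_u$ therefore continues from small $b$ to the physical points with $u\in J$. Analyticity in the angle extends it to all physical points at this $t$.

\section{\label{sec:con}Conclusions}

We have derived the $K\pi$ dispersion relations at fixed $u$ and at fixed $su$ from locality, unitarity and the mass spectrum. The hyperbolic relations hold in the disc $|su-\Delta^2|<500\,m_\pi^4$. Combined with the fixed-$t$ relations, they give the partial waves in the region (\ref{eq:region}), which contains the $\kappa$ with three times its quoted errors. They also give the RS equations in the whole range where these were solved in Ref.~\cite{bdm}. The step from $K\pi$ absorptive parts to the $\kappa$ pole thus needs neither a unitarization model nor the Mandelstam representation.

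The position of the pole still comes from phenomenological input, as it does for the $\sigma$. This input consists of the scattering data, the Regge description of the high energy region with the sum rules based on it, and the two-pion unitarity relation used to construct $A_t$ below the $K\bar K$ threshold \cite{man60b}. We have not re-examined it, and the numerical values are those of Refs.~\cite{dm,pr}.

\begin{thebibliography}{99}
\bibitem{oo99} J.~A.~Oller and E.~Oset, Phys. Rev. D {\bf 60}, 074023 (1999).
\bibitem{jop00} M.~Jamin, J.~A.~Oller and A.~Pich, Nucl. Phys. B {\bf 587}, 331 (2000).
\bibitem{zheng} H.~Q.~Zheng {\it et al.}, Nucl. Phys. A {\bf 733}, 235 (2004).
\bibitem{guo} F.-K.~Guo, R.-G.~Ping, P.-N.~Shen, H.-C.~Chiang and B.-S.~Zou, Nucl. Phys. A {\bf 773}, 78 (2006).
\bibitem{roy} S.~M.~Roy, Phys. Lett. B {\bf 36}, 353 (1971).
\bibitem{hs73} G.~E.~Hite and F.~Steiner, Nuovo Cim. A {\bf 18}, 237 (1973).
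\bibitem{jn78} N.~Johannesson and G.~Nilsson, Nuovo Cim. A {\bf 43}, 376 (1978).
\bibitem{bdm} P.~B\"uttiker, S.~Descotes-Genon and B.~Moussallam, Eur. Phys. J. C {\bf 33}, 409 (2004).
\bibitem{dm} S.~Descotes-Genon and B.~Moussallam, Eur. Phys. J. C {\bf 48}, 553 (2006).
\bibitem{pr} J.~R.~Pel\'aez and A.~Rodas, Phys. Rev. Lett. {\bf 124}, 172001 (2020); Phys. Rept. {\bf 969}, 1 (2022).
\bibitem{cao} X.-H.~Cao, F.-K.~Guo, Z.-H.~Guo and Q.-Z.~Li, arXiv:2506.10619.
\bibitem{man58} S.~Mandelstam, Phys. Rev. {\bf 112}, 1344 (1958).
\bibitem{mar99} A.~Martin, arXiv:hep-ph/9906393.
\bibitem{ccl} I.~Caprini, G.~Colangelo and H.~Leutwyler, Phys. Rev. Lett. {\bf 96}, 132001 (2006).
\bibitem{ak72} G.~Auberson and N.~N.~Khuri, Phys. Rev. D {\bf 6}, 2953 (1972).
\bibitem{mrw} G.~Mahoux, S.~M.~Roy and G.~Wanders, Nucl. Phys. B {\bf 70}, 297 (1974).
\bibitem{man60} S.~Mandelstam, Nuovo Cim. {\bf 15}, 658 (1960).
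\bibitem{leh66} H.~Lehmann, Commun. Math. Phys. {\bf 2}, 375 (1966).
\bibitem{mar66} A.~Martin, Nuovo Cim. A {\bf 42}, 930 (1966); {\bf 44}, 1219 (1966).
\bibitem{lsz} H.~Lehmann, K.~Symanzik and W.~Zimmermann, Nuovo Cim. {\bf 1}, 205 (1955); {\bf 6}, 319 (1957).
\bibitem{hepp} K.~Hepp, Helv. Phys. Acta {\bf 37}, 639 (1964); Commun. Math. Phys. {\bf 1}, 95 (1965).
\bibitem{jld} R.~Jost and H.~Lehmann, Nuovo Cim. {\bf 5}, 1598 (1957); F.~J.~Dyson, Phys. Rev. {\bf 110}, 1460 (1958).
\bibitem{leh58} H.~Lehmann, Nuovo Cim. {\bf 10}, 579 (1958); Suppl. Nuovo Cim. {\bf 14}, 153 (1959).
\bibitem{som67} G.~Sommer, Nuovo Cim. A {\bf 48}, 92 (1967).
\bibitem{jm64} Y.~S.~Jin and A.~Martin, Phys. Rev. {\bf 135}, B1375 (1964).
\bibitem{beg} J.~Bros, H.~Epstein and V.~Glaser, Commun. Math. Phys. {\bf 1}, 240 (1965).
\bibitem{bmp} N.~N.~Bogoliubov, B.~V.~Medvedev and M.~K.~Polivanov, {\it Problems in the Theory of Dispersion Relations} (Moscow, 1958); H.~J.~Bremermann, R.~Oehme and J.~G.~Taylor, Phys. Rev. {\bf 109}, 2178 (1958).
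\bibitem{man60b} S.~Mandelstam, Phys. Rev. Lett. {\bf 4}, 84 (1960).
\end{thebibliography}

\end{document}
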